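\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}^e_f}
\newcommand{\one}{\mathbf{1}}

\title[Nash equilibria for game contingent claims: a short proof]{A short existence proof for Nash equilibria of game contingent claims with utility-based hedging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

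\begin{abstract}
Kentia and K\"uhn proved that the stopping game between the holder and the writer of a game contingent claim has a Nash equilibrium when both have exponential utility and hedge in an incomplete market. Their proof builds a nonlinear Snell envelope and then iterates best responses. We give a short proof that does neither. Among the pairs of stopping times at which no player gains by waiting longer and ties carry no penalty, there is a minimal one, and every minimal one is an equilibrium. The only result quoted from utility theory is the form of the density of the minimal entropy martingale measure. The argument also removes the assumption that the filtration is continuous and weakens the condition on the jumps of the payoffs.
\end{abstract}
\maketitle

\section{Introduction}
In a \emph{game contingent claim (GCC)}, a notion due to Kifer~\cite{Kifer}, the buyer picks an exercise time $\tau$ and the seller a cancellation time $\sigma$, both bounded by a maturity $T$. The seller then owes the buyer
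\begin{equation}\label{eq:R}
R(\tau,\sigma):=X_\tau\one_{\{\tau\le\sigma\}}+Y_\sigma\one_{\{\sigma<\tau\}},
\end{equation}
where $X\le Y$ are given processes and $Y-X$ is the penalty for canceling. If the market is incomplete and each party trades so as to maximize expected utility, the choice of $\tau$ and $\sigma$ is a non-zero-sum game.

K\"uhn~\cite{Kuehn} found equilibria of this game for exponential utilities and discrete stopping dates. Hamad\`ene and Zhang~\cite{HZ} solved non-zero-sum stopping games in continuous time under linear expectations, which covers agents who do not hedge; see Hamad\`ene and Hassani~\cite{HH} for more than two players. The case in which both stopping and hedging take place in continuous time was settled by Kentia and K\"uhn~\cite[Theorem~2.3]{KK}, for continuous filtrations. They use the quadratic backward equation and the BMO estimates of Mania and Schweizer~\cite{MS} to obtain a reverse continuity property of the indifference value. From this they construct a right-continuous nonlinear Snell envelope, and with the envelope they carry out the best response iteration of \cite{HZ}. We know of no other proof. The equilibrium results for nonlinear evaluations of Grigorova and Quenez~\cite{GQ} and of Grigorova, Quenez and Yuan~\cite{GQY} concern discrete and Bermudan stopping times, respectively.

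In this article we prove the theorem of \cite{KK} without a value process and without best responses. We first ask only for half of the equilibrium condition, namely that no player gains by stopping \emph{later}. The pair $(T,T)$ trivially has this property. Together with a condition on ties, the property survives decreasing limits, so there is a minimal such pair. Minimality then supplies the other half: a player who gained by stopping \emph{earlier} would produce a smaller pair of the same kind. Continuity of the filtration plays no role.

Section~\ref{s:main} describes the model and states the result, Theorem~\ref{t:main}. Section~\ref{s:value} lists the three properties of the indifference value that we need and explains which ideas come from earlier work. Section~\ref{s:ex} has two short examples. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}, and two auxiliary statements are proved in Section~\ref{s:app}.

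\section{Problem formulation and main result}\label{s:main}
The model is that of \cite{KK}. Let $T\in\mathbb{R}_+$, and let $(\Omega,\F,(\F_t)_{t\in[0,T]},P)$ satisfy the usual conditions. All data will be $\F_T$-measurable, so we take $\F=\F_T$. Relations between random variables hold almost surely. We write $\T_0$ for the $[0,T]$-valued stopping times, $\T_\rho:=\{\nu\in\T_0:\nu\ge\rho\}$ for $\rho\in\T_0$, and $\mathcal{S}^\infty$ for the bounded adapted c\`adl\`ag processes. The set $\T_0$ is closed under limits of monotone sequences. Also, $\nu\one_\Lambda+\nu'\one_{\Lambda^c}\in\T_\rho$ whenever $\nu,\nu'\in\T_\rho$ and $\Lambda\in\F_\rho$.

Discounted prices form an $\mathbb{R}^d$-valued semimartingale $S$. Let $\M$ be the set of probability measures $Q\sim P$ that make $S$ a local martingale and have finite relative entropy with respect to $P$. Our standing assumption is that
\begin{equation}\label{eq:market}
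S\text{ is locally bounded and }\M\ne\emptyset.
\end{equation}
For a predictable $S$-integrable process $\vartheta$, put $G_t(\vartheta):=\int_0^t\vartheta_s^{\mathrm{tr}}\,dS_s$. The admissible strategies form the vector space
\[
\Theta:=\{\vartheta: G(\vartheta)\text{ is a $Q$-martingale for every }Q\in\M\}.
\]
The seller $A$ and the buyer $B$ have risk aversions $\alpha_A,\alpha_B\in(0,\infty)$ and endowments $C_A,C_B\in L^\infty$. With $R$ from \eqref{eq:R}, their utilities after optimal hedging are
\begin{align*}
u_A(\tau,\sigma)&:=\sup_{\vartheta\in\Theta}E\big[-e^{-\alpha_A(C_A-R(\tau,\sigma)+G_T(\vartheta))}\big],\\
u_B(\tau,\sigma)&:=\sup_{\vartheta\in\Theta}E\big[-e^{-\alpha_B(C_B+R(\tau,\sigma)+G_T(\vartheta))}\big].
\end{align*}

\begin{definition}
A \emph{Nash equilibrium point (NEP)} is a pair $(\tau^*,\sigma^*)\in\T_0^2$ such that $u_A(\tau^*,\sigma)\le u_A(\tau^*,\sigma^*)$ and $u_B(\tau,\sigma^*)\le u_B(\tau^*,\sigma^*)$ for all $\tau,\sigma\in\T_0$.
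\end{definition}

\begin{thm}\label{t:main}
Let $X,Y\in\mathcal{S}^\infty$ with $X\le Y$, and suppose that
\begin{equation}\label{eq:usc}
\limsup_{n\to\infty}X_{\rho_n}\le X_\rho\quad\text{and}\quad\liminf_{n\to\infty}Y_{\rho_n}\ge Y_\rho\qquad\text{whenever }\rho_n\uparrow\rho\text{ in }\T_0.
\end{equation}
Then the game has a NEP, for any $\alpha_A,\alpha_B\in(0,\infty)$ and $C_A,C_B\in L^\infty$.
\end{thm}

\begin{rem}
On each path, $X_{\rho_n}$ tends to $X_\rho$ or to $X_{\rho-}$, and likewise for $Y$. So \eqref{eq:usc} holds if $X$ has no negative jumps and $Y$ has no positive jumps. Theorem~\ref{t:main} therefore contains \cite[Theorem~2.3]{KK}, which assumes these jump conditions and, in addition, that all local martingales are continuous.
\end{rem}

\section{Indifference value}\label{s:value}
Apart from textbook facts on martingales and stopping times, we quote a single result. It concerns one fixed European claim.

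\begin{thm}[{\cite[Proposition~1]{MS}}]\label{t:density}
Under \eqref{eq:market}, for every $F\in L^\infty$ there are $Q\in\M$, $\vartheta\in\Theta$ and a constant $c\in(0,\infty)$ such that $e^{F+G_T(\vartheta)}=c\,dQ/dP$.
\end{thm}

Here $Q$ is the martingale measure of minimal entropy relative to the measure with density $e^F/E[e^F]$; replacing $P$ by that measure changes neither $\M$ nor $\Theta$. The representation goes back to Frittelli~\cite{Frittelli} and Grandits and Rheinl\"ander~\cite{GR}, and $\vartheta\in\Theta$ is due to Kabanov and Stricker~\cite[Theorem~2.1]{KS}. The result holds for general filtrations.

Given $\alpha\in(0,\infty)$ and $C\in L^\infty$, define for $H\in L^\infty$
\[
m(H):=\inf_{\vartheta\in\Theta}E\big[e^{-\alpha(C+H+G_T(\vartheta))}\big],\qquad
\pi(H):=-\frac1\alpha\log\frac{m(H)}{m(0)}.
\]
The number $\pi(H)$ is the indifference value of $H$. No conditional version of it will be needed. The next proposition is proved in Section~\ref{s:app}, by Jensen's inequality.

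\begin{proposition}\label{p:value}
We have $0<m(H)<\infty$ for all $H\in L^\infty$, and $\pi$ has the following properties.
\begin{enumerate}
\item[(P1)] For each $H\in L^\infty$ there is a probability measure $Q^H\sim P$ with
\[
\pi(H')\le\pi(H)+E^{Q^H}[H'-H]\qquad\text{for all }H'\in L^\infty.
\]
In particular, $\pi$ is nondecreasing.
\item[(P2)] If $(H_n)$ is bounded in $L^\infty$ and $H_n\to H$ a.s., then $\pi(H_n)\to\pi(H)$.
\item[(P3)] Let $\rho\in\T_0$ and $D\in L^\infty$. If
\begin{equation}\label{eq:decline}
\pi(K+\one_\Lambda D)\le\pi(K)\qquad\text{for all }\Lambda\in\F_\rho
\end{equation}
holds for one $K\in L^\infty(\F_\rho)$, then it holds for every $K\in L^\infty(\F_\rho)$.
\end{enumerate}
\end{proposition}

In words, (P3) says that whether the agent declines $D$ at time $\rho$ does not depend on payments already known at that time.

For $i\in\{A,B\}$, let $\pi^i$ be the indifference value for $(\alpha_i,C_i)$. Since $-m(H)=-m(0)e^{-\alpha\pi(H)}$ is strictly increasing in $\pi(H)$, a pair $(\tau,\sigma)$ is a NEP if and only if
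\begin{equation}\label{eq:NEP}
\pi^A(-R(\tau,\nu))\le\pi^A(-R(\tau,\sigma))\quad\text{and}\quad
\pi^B(R(\nu,\sigma))\le\pi^B(R(\tau,\sigma))\qquad\text{for all }\nu\in\T_0.
\end{equation}

\subsection{Related literature and new contribution}
The reformulation \eqref{eq:NEP} is from \cite[Proposition~3.4]{KK}. Property (P1) is a standard consequence of the entropic duality of Delbaen et al.~\cite{six}. It takes over the role of the reverse continuity result \cite[Proposition~3.2]{KK}. Property (P3) is a static substitute for the time consistency and the local property of the dynamic indifference value, for which see \cite{MS,KK}.

Several devices in Section~\ref{s:proof} come from Hamad\`ene and Zhang~\cite{HZ}: moving downwards from $(T,T)$, normalizing $Y_T=X_T$, resolving ties in favor of the optimizing player, leaving a stopping time unchanged where the opponent stops first, and controlling ties in a limit by a deviation to $T$. A condition that ties be harmless appears in the verification result of \cite{HH}, where also only predictable jumps are restricted. Semicontinuity along stopping times is a familiar hypothesis in optimal stopping, see Kobylanski and Quenez~\cite{KQ}. Lemma~\ref{l:order} is a special case of the ordering principle of Br\'ezis and Browder~\cite{BB}. For a single agent under a linear expectation, Pennanen and Perkki\"o~\cite{PP} avoid Snell envelopes by a different method, based on compactness.

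What is new here, as far as we know, is to obtain equilibria as minimal elements of the set $\cP$ in \eqref{eq:P}, and the observation that (P1)--(P3) suffice for this. The nonlinear Snell envelope of \cite[Theorem~3.5]{KK}, which describes optimal stopping times as hitting times, is neither used nor reproved.

\section{Examples}\label{s:ex}
The two examples show the scope of Theorem~\ref{t:main}. They are not used in its proof.

\begin{example}[A game put on an asset with jumps]
Let the filtration be the augmented one of a Brownian motion $W$ and an independent Poisson process $N$. Let $S_t=e^{W_t-t/2}$, so that $P\in\M$. Take $X_t=(1-S_te^{N_t})^+$ and $Y=X+\delta$ with $\delta>0$. The filtration is not continuous and $X$ has negative jumps, so two hypotheses of \cite{KK} fail. But $N_{\rho_n}\to N_\rho$ a.s.\ whenever $\rho_n\uparrow\rho$, by quasi-left-continuity. Hence \eqref{eq:usc} holds and a NEP exists.
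\end{example}

\begin{example}[American claims]
Let $X\in\mathcal{S}^\infty$ satisfy its half of \eqref{eq:usc}, let $Y$ be a constant upper bound of $X$, and let $(\tau^*,\sigma^*)$ be a NEP. Then $R(\tau,\sigma)\ge R(\tau,T)=X_\tau$ for all $\tau,\sigma$. The seller does not gain by switching to $T$, so (P1) for $\pi^A$ at $H=-X_{\tau^*}$ forces $R(\tau^*,\sigma^*)=X_{\tau^*}$. Thus $\pi^B(X_\tau)\le\pi^B(R(\tau,\sigma^*))\le\pi^B(X_{\tau^*})$ for all $\tau\in\T_0$. So the American claim $X$ has an optimal exercise time, in any filtration.
\end{example}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}
We first make the game symmetric. The value $Y_T$ does not enter \eqref{eq:R}, and lowering it to $X_T$ preserves the hypotheses. So assume $Y_T=X_T$. Put $(X^B,Y^B):=(X,Y)$ and $(X^A,Y^A):=(-Y,-X)$. Both pairs satisfy the hypotheses made on $(X,Y)$. For $i\in\{A,B\}$ and $\rho,\rho'\in\T_0$, let
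\[
R^i(\rho,\rho'):=X^i_\rho\one_{\{\rho<\rho'\}}+Y^i_{\rho'}\one_{\{\rho'\le\rho\}},\qquad
J_i(\rho,\rho'):=\pi^i\big(R^i(\rho,\rho')\big).
\]
The first argument is always the time of player $i$ and the second that of her opponent, and ties are resolved in her favor. The variable $R^i(\rho,\rho')$ is $\F_{\rho\wedge\rho'}$-measurable, and
\begin{equation}\label{eq:ties}
R^A(\sigma,\tau)=-R(\tau,\sigma),\qquad R^B(\tau,\sigma)=R(\tau,\sigma)+(Y_\tau-X_\tau)\one_{\{\tau=\sigma\}}.
\end{equation}
The times at which player $i$ gains nothing by waiting longer against $\rho'$ form the set
\[
\cL^i(\rho'):=\{\rho\in\T_0: J_i(\nu,\rho')\le J_i(\rho,\rho')\text{ for all }\nu\in\T_\rho\}.
\]
Our central object is
\begin{equation}\label{eq:P}
\cP:=\big\{(\tau,\sigma)\in\T_0^2:\ \tau\in\cL^B(\sigma),\ \ \sigma\in\cL^A(\tau),\ \ X_\tau=Y_\tau\text{ on }\{\tau=\sigma\}\big\}.
\end{equation}
It contains $(T,T)$. By \eqref{eq:ties}, the last condition in \eqref{eq:P} says that $R^B(\tau,\sigma)+R^A(\sigma,\tau)=0$. The two players now have identical roles, so every argument given for $B$ applies to $A$.

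We need three lemmas. The first is standard, and its proof is recalled in Section~\ref{s:app}.

\begin{lemma}\label{l:order}
Let $\cN$ be a nonempty set of $[0,T]^k$-valued random vectors, identified if a.s.\ equal and ordered componentwise. If $\cN$ is closed under limits of nonincreasing (nondecreasing) sequences, then it has a minimal (maximal) element.
\end{lemma}

The second lemma says that a player who has no reason to wait need only consider earlier times, and that she still has no reason to wait if her opponent preempts her.

\begin{lemma}\label{l:wait}
Let $i\in\{A,B\}$, $\sigma\in\T_0$ and $\tau\in\cL^i(\sigma)$. Then
\begin{enumerate}
\item[(i)] $J_i(\nu,\sigma)\le J_i(\nu\wedge\tau,\sigma)$ for all $\nu\in\T_0$;
\item[(ii)] $\tau\in\cL^i(\sigma')$ for every $\sigma'\in\T_0$ with $\sigma'=\sigma$ on $\{\sigma'>\tau\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\nu\in\T_0$ and put $D:=R^i(\nu\vee\tau,\sigma)-R^i(\tau,\sigma)$. For $\Lambda\in\F_\tau$, the time $\nu_\Lambda:=(\nu\vee\tau)\one_\Lambda+\tau\one_{\Lambda^c}$ lies in $\T_\tau$, and $R^i(\nu_\Lambda,\sigma)=R^i(\tau,\sigma)+\one_\Lambda D$. Since $\tau\in\cL^i(\sigma)$, the inequalities
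\[
\pi^i(K+\one_\Lambda D)\le\pi^i(K),\qquad\Lambda\in\F_\tau,
\]
hold for $K=R^i(\tau,\sigma)$. By (P3), they hold for every $K\in L^\infty(\F_\tau)$.

For (i), take $K=R^i(\nu\wedge\tau,\sigma)$ and $\Lambda=\Omega$. Then $K+D=R^i(\nu,\sigma)$, as one sees separately on $\{\nu\le\tau\}$ and $\{\nu>\tau\}$.

For (ii), let $\nu\ge\tau$, and take $K=R^i(\tau,\sigma')$ and $\Lambda=\{\sigma'>\tau\}$. Then $K+\one_\Lambda D=R^i(\nu,\sigma')$, because $\sigma'=\sigma$ on $\Lambda$ and both sides equal $Y^i_{\sigma'}$ on $\Lambda^c$.
\end{proof}

\begin{lemma}\label{l:closed}
If $(\tau_n,\sigma_n)\in\cP$, $\tau_n\downarrow\tau$ and $\sigma_n\downarrow\sigma$, then $(\tau,\sigma)\in\cP$.
\end{lemma}

\begin{proof}
Put $H_n:=R^B(\tau_n,\sigma_n)$ and $H:=R^B(\tau,\sigma)$, and let $Q:=Q^H$ be given by (P1) for $\pi^B$. By right-continuity, $H_n\to H$ on $\{\tau\ne\sigma\}$, while $\limsup_nH_n\le X^B_\sigma\vee Y^B_\sigma=H$ on $\{\tau=\sigma\}$. Hence $E^Q[(H_n-H)^+]\to0$ by dominated convergence.

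Let $\nu\in\T_\tau$, and set $\nu_n:=(\nu\vee\tau_n)\one_{\{\nu<\sigma\}}+T\one_{\{\nu\ge\sigma\}}\in\T_{\tau_n}$. On $\{\nu<\sigma\}$ we have $\nu_n\downarrow\nu<\sigma\le\sigma_n$, so $R^B(\nu_n,\sigma_n)\to X^B_\nu$. On $\{\nu\ge\sigma\}$ we have $R^B(\nu_n,\sigma_n)=Y^B_{\sigma_n}\to Y^B_\sigma$. Thus $R^B(\nu_n,\sigma_n)\to R^B(\nu,\sigma)$. Using (P2), then $\tau_n\in\cL^B(\sigma_n)$, then (P1), and finally the identity $x=2x^+-|x|$, we get
\begin{align*}
J_B(\nu,\sigma)=\lim_nJ_B(\nu_n,\sigma_n)\le\liminf_n\pi^B(H_n)
&\le\pi^B(H)+\liminf_nE^Q[H_n-H]\\
&=J_B(\tau,\sigma)-\limsup_nE^Q\big[|H_n-H|\big].
\end{align*}
This shows that $\tau\in\cL^B(\sigma)$. With $\nu=\tau$, and since $Q\sim P$, it also shows that $R^B(\tau_n,\sigma_n)\to R^B(\tau,\sigma)$ in $P$-probability. By symmetry, $\sigma\in\cL^A(\tau)$ and $R^A(\sigma_n,\tau_n)\to R^A(\sigma,\tau)$ in $P$-probability. So the relation $R^B(\tau_n,\sigma_n)+R^A(\sigma_n,\tau_n)=0$ passes to the limit as well.
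\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemmas~\ref{l:order} and~\ref{l:closed}, $\cP$ has a minimal element $(\tau,\sigma)$. Fix $\nu\in\T_0$. We claim that $J_B(\nu,\sigma)\le J_B(\tau,\sigma)$. Consider
\[
\cN:=\{\rho\in\T_0:\ \rho\le\tau,\ J_B(\rho,\sigma)\ge J_B(\nu,\sigma)\}.
\]
This set contains $\nu\wedge\tau$, by Lemma~\ref{l:wait}(i). Let $\rho_n\in\cN$ with $\rho_n\uparrow\rho$. Where $\rho_n\ge\sigma$ for some $n$, we eventually have $R^B(\rho_n,\sigma)=R^B(\rho,\sigma)$. Elsewhere, $\limsup_nR^B(\rho_n,\sigma)\le X^B_\rho\le R^B(\rho,\sigma)$ by \eqref{eq:usc} and $\rho\le\sigma$. So (P1) and Fatou's lemma give $\limsup_nJ_B(\rho_n,\sigma)\le J_B(\rho,\sigma)$, and $\rho\in\cN$. By Lemma~\ref{l:order}, $\cN$ has a maximal element $\tau'$. We check that $(\tau',\sigma)\in\cP$.

\emph{The buyer.} Suppose that $J_B(\rho,\sigma)>J_B(\tau',\sigma)$ for some $\rho\in\T_{\tau'}$. Then $J_B(\rho\wedge\tau,\sigma)>J_B(\tau',\sigma)$ by Lemma~\ref{l:wait}(i). So $\rho\wedge\tau$ lies in $\cN$, dominates $\tau'$ and differs from it, which contradicts maximality. Hence $\tau'\in\cL^B(\sigma)$.

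\emph{The seller and ties.} The stopping time $\tau'':=\tau'\one_{\{\tau'<\sigma\}}+\tau\one_{\{\tau'\ge\sigma\}}$ satisfies $\tau'\le\tau''\le\tau$ and $R^B(\tau'',\sigma)=R^B(\tau',\sigma)$. By maximality $\tau''=\tau'$, that is,
\[
\tau'=\tau\quad\text{on }\{\tau'\ge\sigma\}.
\]
Lemma~\ref{l:wait}(ii), applied to $\sigma\in\cL^A(\tau)$, now gives $\sigma\in\cL^A(\tau')$. On $\{\tau'=\sigma\}$ we have $\tau'=\tau=\sigma$, and therefore $X_{\tau'}=Y_{\tau'}$.

Thus $(\tau',\sigma)\in\cP$, and minimality of $(\tau,\sigma)$ forces $\tau=\tau'\in\cN$. This proves the claim. By symmetry, also $J_A(\nu,\tau)\le J_A(\sigma,\tau)$. Finally, by \eqref{eq:ties}, the monotonicity of $\pi^B$ and the condition on ties in \eqref{eq:P},
\begin{align*}
\pi^A(-R(\tau,\nu))&=J_A(\nu,\tau)\le J_A(\sigma,\tau)=\pi^A(-R(\tau,\sigma)),\\
\pi^B(R(\nu,\sigma))&\le J_B(\nu,\sigma)\le J_B(\tau,\sigma)=\pi^B(R(\tau,\sigma)).
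\end{align*}
Since $\nu$ was arbitrary, this is \eqref{eq:NEP}.
\end{proof}

\section{Appendix}\label{s:app}
It remains to prove Proposition~\ref{p:value} and Lemma~\ref{l:order}.

\begin{proof}[Proof of Proposition~\ref{p:value}]
\emph{Step 1: (P1) and (P2).} Let $H\in L^\infty$. Theorem~\ref{t:density} with $F=-\alpha(C+H)$ gives, after rescaling the strategy, $Q^H\in\M$, $\vartheta^H\in\Theta$ and $c_H\in(0,\infty)$ with $e^{-\alpha(C+H+G_T(\vartheta^H))}=c_H\,dQ^H/dP$. So for all $H'\in L^\infty$ and $\vartheta\in\Theta$,
\begin{equation}\label{eq:change}
E\big[e^{-\alpha(C+H'+G_T(\vartheta^H+\vartheta))}\big]=c_H\,E^{Q^H}\big[e^{-\alpha(H'-H+G_T(\vartheta))}\big].
\end{equation}
The infimum of the left-hand side over $\vartheta\in\Theta$ is $m(H')$. We bound it from below by Jensen's inequality and $E^{Q^H}[G_T(\vartheta)]=0$, and from above by taking $\vartheta=0$:
\[
c_H\,e^{-\alpha E^{Q^H}[H'-H]}\le m(H')\le c_H\,E^{Q^H}\big[e^{-\alpha(H'-H)}\big].
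\]
For $H'=H$ this shows that $m(H)=c_H\in(0,\infty)$, so $\vartheta^H$ attains the infimum $m(H)$. Taking logarithms, we obtain
\[
-\frac1\alpha\log E^{Q^H}\big[e^{-\alpha(H'-H)}\big]\le\pi(H')-\pi(H)\le E^{Q^H}[H'-H].
\]
This gives (P1) and, by dominated convergence, (P2).

\emph{Step 2: (P3).} Write $Q:=Q^0$, $E^Q_\rho:=E^Q[\,\cdot\,|\F_\rho]$ and $G_{\rho,T}:=G_T-G_\rho$. Expectations of nonnegative variables may take the value $+\infty$. By \eqref{eq:change} with $H=0$, and since the infimum $m(H')$ is attained,
\begin{equation}\label{eq:primal}
e^{-\alpha\pi(H')}=\min_{\vartheta\in\Theta}E^Q\big[e^{-\alpha(H'+G_T(\vartheta))}\big],\qquad H'\in L^\infty.
\end{equation}
Optional sampling and Jensen's inequality give
\begin{equation}\label{eq:jensen}
E^Q_\rho\big[e^{-\alpha G_{\rho,T}(\vartheta)}\big]\ge1,\qquad\vartheta\in\Theta.
\end{equation}
Optional sampling also shows that $\psi\one_{[0,\rho]}+\one_\Lambda\vartheta\one_{(\rho,T]}\in\Theta$ for $\psi,\vartheta\in\Theta$ and $\Lambda\in\F_\rho$. Fix $K\in L^\infty(\F_\rho)$. It suffices to prove that \eqref{eq:decline} is equivalent to the following condition, in which $K$ does not appear:
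\begin{equation}\label{eq:free}
Z(\vartheta):=E^Q_\rho\big[e^{-\alpha(D+G_{\rho,T}(\vartheta))}\big]\ge1\qquad\text{for all }\vartheta\in\Theta.
\end{equation}

Assume \eqref{eq:free}, and let $\Lambda\in\F_\rho$ and $\vartheta\in\Theta$. Condition on $\F_\rho$, using \eqref{eq:free} on $\Lambda$ and \eqref{eq:jensen} on $\Lambda^c$, and then use \eqref{eq:primal} with the strategy $\vartheta\one_{[0,\rho]}$. This yields
\[
E^Q\big[e^{-\alpha(K+\one_\Lambda D+G_T(\vartheta))}\big]\ge E^Q\big[e^{-\alpha(K+G_\rho(\vartheta))}\big]\ge e^{-\alpha\pi(K)}.
\]
Minimizing over $\vartheta$ gives \eqref{eq:decline}.

Conversely, suppose that $\Lambda:=\{Z(\vartheta)<1\}\in\F_\rho$ has positive probability for some $\vartheta\in\Theta$. Let $\psi$ attain the minimum in \eqref{eq:primal} for $H'=K$. Using the strategy $\psi\one_{[0,\rho]}+\one_\Lambda\vartheta\one_{(\rho,T]}$ for the claim $K+\one_\Lambda D$, and then \eqref{eq:jensen} for $\psi$, we find
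\begin{align*}
e^{-\alpha\pi(K+\one_\Lambda D)}
&\le E^Q\big[e^{-\alpha(K+G_\rho(\psi))}\big(\one_\Lambda Z(\vartheta)+\one_{\Lambda^c}\big)\big]\\
&<E^Q\big[e^{-\alpha(K+G_\rho(\psi))}\big]
\le E^Q\big[e^{-\alpha(K+G_T(\psi))}\big]=e^{-\alpha\pi(K)}.
\end{align*}
The middle inequality is strict because $Q(\Lambda)>0$ and its right-hand side is finite. So \eqref{eq:decline} fails.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:order}]
The reflection $t\mapsto T-t$ interchanges the two assertions, so we only look for a minimal element. Let $f(\xi)$ be the sum of the expectations of the components of $\xi$. Start from any $\xi_1\in\cN$, and choose $\xi_{n+1}\in\cN$ with $\xi_{n+1}\le\xi_n$ and
\[
f(\xi_{n+1})\le\inf\{f(\eta):\eta\in\cN,\ \eta\le\xi_n\}+1/n.
\]
Then $\xi:=\lim_n\xi_n$ lies in $\cN$. If $\eta\in\cN$ and $\eta\le\xi$, then $f(\xi)\le f(\xi_{n+1})\le f(\eta)+1/n$ for all $n$. Hence $\eta=\xi$.
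\end{proof}

\end{document}
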